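\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\swapnumbers
\theoremstyle{definition}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\newtheorem{Definition}[subsubsection]{Definition}
\newtheorem{Remark}[subsubsection]{Remark}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ver}{Vert}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DM}{DM}
\newcommand{\Aaug}{\operatorname{\mathcal{A}ug}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
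\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\VV}{\mathbb{V}^\vee}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fphi}{{\mathrm{F}\phi}}
\newcommand{\MF}{\mathrm{MF}^\phi}
\newcommand{\et}{{\text{\'et}}}
\newcommand{\ep}{\epsilon}

\title[Unipotent quotients and motivic augmentations]{Unipotent quotients and coarse moduli of motivic augmentations}
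\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dan-Cohen attaches to a variety $X$ presheaves $\Aug^n(X)$ of truncated motivic augmentations, gives sufficient conditions for their representability, and maps them to Selmer varieties. We show that under his finiteness assumptions alone, $\Aug^n(X)$ is an fpqc sheaf and is the quotient of a finite type affine scheme by a unipotent group. We deduce a necessary and sufficient condition for representability. In filtered $\phi$ modules we prove, for all $n$ and with no finiteness or vanishing assumption, that the augmentations form an affine space which maps isomorphically to the local Selmer variety. The same holds globally when the motive of $X$ is Artin--Tate. Two examples show that the general criterion is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

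Let $X$ be a smooth scheme over a base $Z$. Its motivic cochains form a commutative algebra $C^*(X)$ in the stable $\infty$-category $\Dd_M$ of motives over $Z$ with rational coefficients \cite{Iwanari, DS}, and each point of $X(Z)$ defines an augmentation $C^*(X)\to\one$. Dan-Cohen \cite{DC} proposes to let augmentations play the part of the torsors in Chabauty--Kim theory. They need no motivic t-structure, and their definition involves the whole rational homotopy type. To be useful in this role, they should be the points of a variety.

Iwanari approximates $C=C^*(X)$ by a tower of algebras $\fS_nC$, in which $\fS_{n+1}C$ is obtained by killing the fiber $V_n$ of $\fS_nC\to C$. For a $\QQ$-algebra $R$, let $\Aug^n(X)(R)$ be the set of homotopy classes of algebra maps $\fS_nC\to R\otimes\one$, and let $\Vv^i(R)$ be the space of maps $V_i\to R(0)$. The \emph{coarse criterion} \cite[Proposition 2.2.1]{DC} says that $\Aug^n(X)$ is a finite type affine scheme provided that
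\begin{itemize}
\item[(a)] $V_i$ is a sum of compact objects for $i<n$,
\item[(b)] $\pi_2\Vv^i(\QQ)=0$ for $i<n-1$, and
\item[(c)] $\pi_0\Vv^i(\QQ)$ and $\pi_1\Vv^i(\QQ)$ are finite dimensional for $i<n$.
\end{itemize}
Condition (b) already fails for the complement of four lines in the plane. The \emph{refined criterion} \cite[Corollary 2.3.7]{DC} replaces it by the representability of certain presheaves of groups, to be checked case by case. Our first theorem determines what happens when neither assumption is made.

\begin{Theorem}\label{TA}
Assume that $d=\sum_{i<n}\dim\pi_1\Vv^i(\QQ)$ is finite. Assume also either (a), or that $Z$ is of finite type over $\ZZ$ and $\pi_0\Vv^i(\QQ)$ is countable for $i<n$.
\begin{enumerate}
\item There are a unipotent group $U$ acting on $\Af^d$ and a $U$-stable closed subscheme $Y\subset\Af^d$ such that, naturally in the $\QQ$-algebra $R$,
\[
\Aug^n(X)(R)=Y(R)/U(R).
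\]
\item $\Aug^n(X)$ is a sheaf for the fpqc topology.
\item $\Aug^n(X)$ is an algebraic space if and only if it takes inclusions of finite dimensional local algebras to injections, if and only if the infinitesimal action $\Lie U\otimes\Oo_Y\to\Oo_Y^d$ has locally free cokernel. It is then of finite type and of dimension at most $d$.
\item $\Aug^1(X),\dots,\Aug^n(X)$ are all affine schemes of finite type if and only if they all satisfy the conditions in (3).
\end{enumerate}
\end{Theorem}

\noindent
See Theorems \ref{structure} and \ref{criterion}, which hold in any $\infty$-category of the kind considered in \cite{DC}. Part (2) confirms the expectation expressed there that sheafifying does not help with representability. Part (1) shows that the image of $\Aug^n(X)$ in a Selmer variety has dimension at most $d$, whether or not $\Aug^n(X)$ is representable.

The theorem is sharp in two ways. There is a surface over $\ZZ[\frac12,t^{\pm1}]$ which satisfies (a) and (c), and for which no $\Aug^n(X)$ with $n\ge2$ is an algebraic space (Proposition \ref{nonrep}). In the abstract setting, $\Aug^n$ can be a nonseparated algebraic space (Proposition \ref{nonsep}).

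We turn to the arithmetic setting. Let $Z$ be an open integer scheme, $\fp\in Z$ a closed point over $p$, and $X\to Z$ smoothly open with a base point. Write $\pi^{[n]}$ for the quotient of class $n$ of the unipotent fundamental group, and $\fg_i$ for the graded pieces of its descending central series. Theorem 1.0.3 of \cite{DC} provides a commuting square
\[
\xymatrix{
\Aug^n(X)_\Qp\ar[r]^-{\lambda^a}\ar[d]_{\kappa_\et} & \Aug^n_\Fphi(X)\ar[d]^{\kappa_\Fphi}\\
\HH^1_f\big(\pi_1^\et(Z^o),\pi^{[n]}_\et\big)\ar[r] & \HH^1\big(\MF,\pi^{[n]}_{\mathrm{dR}}\big)
}
\]
whose lower row is the localization map of Selmer varieties. The upper right corner is the presheaf of augmentations in filtered $\phi$ modules. That corner can be determined completely.

\begin{Theorem}\label{TB}
Let $X\to Z_\fp$ be smoothly open with geometrically connected fibers. For every $n\ge1$, $\Aug^n_\Fphi(X)$ is an affine space over $\Qp$ of dimension
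\[
\sum_{i=1}^n\dim_\Qp \fg_i^{\mathrm{dR}}/F^0,
\]
and for any base point, $\kappa_\Fphi$ is an isomorphism.
\end{Theorem}

\begin{Theorem}\label{TC}
Let $Z$ be an open integer scheme, and let $X\to Z$ be smoothly open with geometrically connected fibers and Artin--Tate motive. For every $n\ge1$, $\Aug^n(X)$ is an affine space over $\QQ$ of dimension
\[
\sum_{i=1}^n\dim_\QQ\Ext^1\big(\QQ(0),\fg_i\big).
\]
If $X$ has a base point and $Z$ contains all primes above $p$, then $\kappa_\et$ is an isomorphism.
\end{Theorem}

\noindent
The dimension formulas are proved in Sections \ref{sFphi} and \ref{sAT}, and the comparisons in Section \ref{sSelmer}. Theorem \ref{TC} covers every smoothly open complement of a hyperplane arrangement, at every level. The four line complement was treated in \cite{DC} for $n\le2$.

The introduction of \cite{DC} raises the hope that higher homotopy might yield new $p$-adic functions vanishing on integral points. By Theorem \ref{TB}, every regular function on $\Aug^n_\Fphi(X)$ already comes from the local Selmer variety. For the two surfaces proposed there as test cases, $\lambda^a$ is surjective at every level once a prime is inverted, so no nonzero function vanishes on its image (Corollary \ref{planes}).

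Similar arguments extend the computation for $\Gm$-bundles over abelian schemes \cite[Theorem 1.0.1]{DC}, which rests on \cite{BD}, to all fibrations with mixed Tate relative motive.

\begin{Theorem}\label{TD}
Let $J$ be an abelian scheme over an open integer scheme $Z$. Let $X\to J$ be a smooth morphism of finite type with geometrically connected fibers, whose motive in $\DM(J,\QQ)$ is mixed Tate, and let $X_0$ be the fiber over the zero section. Then the untruncated augmentation presheaves satisfy
\[
\Aug(X)\simeq \VV J(Z)_\QQ\times\Aug(X_0),
\]
and $\Aug(X_0)$ is a countable product of vector groups.
\end{Theorem}

\noindent
See Section \ref{sFib} for the proof.

We do not prove that $\Aug^n(X)$ is representable for every $X$ over an open integer scheme. For $n=1$ and $X$ projective with a section, that statement already implies that $\mathrm{CH}_0(X_K)_\QQ$ is finite dimensional, where $K$ is the number field. See Remark \ref{remaining}.

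Theorem \ref{TA}(1) is modeled on the description of Maurer--Cartan moduli by a gauge group \cite{GM, Hinich}, although our proof uses no Lie algebra model. Part (3) is a global relative of Schlessinger's criterion \cite{Schlessinger}. Theorems \ref{TB} and \ref{TC} rest on obstruction theory of the kind used by Pridham \cite{Pridham} for \'etale homotopy types, and on the relation between minimal models and unipotent groups due to Sullivan \cite{Sullivan} and To\"en \cite{Toen}. The representability of the Selmer functors themselves is due to Kim \cite{Kim}. For their mixed Tate versions see Brown \cite{Brown}, Betts--Kumpitsch--L\"udtke \cite{BKL} and L\"udtke \cite{Ludtke}, who shows that for the thrice punctured line they are affine spaces.

\subsection{Notation and Terminology}
We follow \cite{DC}. Mapping spaces are denoted $\Hom$, and complexes are graded cohomologically. Presheaves are functors on discrete algebras over the coefficient field. For a finite dimensional vector space $E$, $\VV E$ is the vector group $R\mapsto E\otimes R$. An \emph{open integer scheme} is an open subscheme of the spectrum of the ring of integers of a number field $K$. We write $Z_\fp=\Spec\Oo_\fp$ for its completion at $\fp$, and $Z^o$ for the complement of the primes above $p$. A $Z$-scheme is \emph{smoothly open} if it is the complement of a relative strict normal crossings divisor in a smooth proper $Z$-scheme. The category $\Dd_M$ consists of the Ind-lisse objects of $\DM(Z,\QQ)$. Fundamental groups and path torsors are defined by bar constructions, as in \cite[\S4.2]{DC}.

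\section{Representability in an abstract setting}

\subsection{Towers and finiteness conditions}

\subsubsection{Augmentation presheaves}
Let $F$ be a field of characteristic $0$, let $\Dd$ be a presentably symmetric monoidal stable $F$-linear $\infty$-category, and let $\Cc=\CAlg\Dd$. For $A\in\Cc$, $V\in\Dd$, an $F$-algebra $R$ and a vector space $M$, put
\[
\Aaug(A)(R)=\Hom_\Cc(A,R\otimes\one),\qquad \Vv(M)=\Hom_\Dd\big(V,M(0)\big),
\]
and let $\Aug(A)=\pi_0\Aaug(A)$. A map $V\to A$ has a \emph{Hirsch extension} $A\langle V\rangle=A\otimes_{\Sym V}\one$, and there is a fiber sequence
\[
\Aaug(A\langle V\rangle)\to\Aaug(A)\to\Vv.
\]
A \emph{tower} is a sequence of algebras with $A_0=\one$ and $A_{i+1}=A_i\langle V_i\rangle$. The \emph{Iwanari tower} $\fS_iC$ of $C\in\Cc$ is the tower over $C$ with $V_i=\Fib(\fS_iC\to C)$. We set $\Aug^n(C)=\Aug(\fS_nC)$ and $\Aug^\infty(C)=\Aug(C)$.

\subsubsection{Gluing}\label{glue}
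Suppose $R=R_1\times_{R_0}R_2$ and $R_1\oplus R_2\to R_0$ is surjective. Then this fiber product is a homotopy pullback, and it remains one after tensoring with $\one$. So $\Aaug(A)$ takes it to a pullback of homotopy types. In particular $\Aug(A)$ preserves finite products, and
\[
\Aug(A)(R)\to\Aug(A)(R_1)\times_{\Aug(A)(R_0)}\Aug(A)(R_2)
\]
is surjective.

\subsubsection{Tangent spaces}\label{tangent}
For $x\in\Aaug(A)(R)$ and an $R$-module $M$, let $R\oplus M$ be the trivial square-zero extension. Let $T_x(M)$ be the fiber over $x$ of $\Aaug(A)(R\oplus M)\to\Aaug(A)(R)$. It has the following properties.
\begin{itemize}
\item[(i)] $T_x$ takes finite sums to products and short exact sequences to fiber sequences. In particular $\pi_0T_x(M)$ is an $R$-module.
\item[(ii)] If $M$ is a module over an $R$-algebra $R'$, then $T_x(M)\simeq T_{x_{R'}}(M)$.
\item[(iii)] An element of $\pi_0T_x(M)$ is zero if and only if its image in $\Aug(A)(R\oplus M)$ is the class of $x$.
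\end{itemize}
The first two follow from \ref{glue}. The third holds because the fibration defining $T_x(M)$ has a section, and so is surjective on $\pi_1$ at $x$.

\begin{Definition}
An object $V\in\Dd$ is \emph{tame} if the following hold.
\begin{itemize}
\item[(T0)] For every $R$ and $s\in\pi_0\Vv(R)$, there is an ideal $I\subset R$ such that $s$ vanishes over an $R$-algebra $R'$ if and only if $IR'=0$.
\item[(T1)] $E=\pi_1\Vv(F)$ is finite dimensional, and $E\otimes R\to\pi_1\Vv(R)$ is bijective for every $R$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{tame}
Suppose $\pi_1\Vv(F)$ is finite dimensional. Then $V$ is tame in each of the following cases.
\begin{enumerate}
\item $V$ is a sum of compact objects.
\item $F=\QQ$, $\pi_0\Vv(\QQ)$ is countable, and $V$ is a sequential colimit of compact objects $V^{(m)}$ for which the groups $\pi_j\Hom_\Dd(V^{(m)},\QQ(0))$ are countable.
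\end{enumerate}
\end{Lemma}

\begin{proof}
For a compact object, $\pi_j\Vv(R)=\pi_j\Vv(F)\otimes R$. So in case (1), $\pi_j\Vv(R)$ has the form $\prod_\alpha(E_{\alpha,j}\otimes R)$. Almost all $E_{\alpha,1}$ vanish, which gives (T1). For (T0), take the ideal generated by the coordinates of $s$.

In case (2), put $E_{m,j}=\pi_j\Hom_\Dd(V^{(m)},\QQ(0))$ and consider the Milnor sequences
\[
0\to{\lim}^1(E_{m,j+1}\otimes R)\to\pi_j\Vv(R)\to\lim(E_{m,j}\otimes R)\to0.
\]
A tower of countable vector spaces with countable $\lim^1$ is Mittag-Leffler \cite{Gray}. Indeed, if the images in some term $E'$ do not stabilize, then $\lim^1$ surjects onto $\widehat{E'}/E'$, where $\widehat{E'}$ is the completion along these images, and this quotient is uncountable. Taking $R=\QQ$, we see that $\{E_{m,1}\}$ and $\{E_{m,2}\}$ are Mittag-Leffler. Hence $\pi_j\Vv(R)=\lim(E_{m,j}\otimes R)$ for $j=0,1$ and all $R$. Now (T0) follows as before. A Mittag-Leffler tower with finite dimensional limit is pro-isomorphic to that limit, which gives (T1).
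\end{proof}

\subsubsection{}\label{motivictame}
Let $Z$ be of finite type over $\ZZ$. Groups of morphisms between compact objects of the stable motivic homotopy category of $Z$ are countable \cite{NS}. The same then holds in $\DM(Z,\QQ)$, which is a direct factor of its rationalization. The $\aleph_1$-compact objects of $\Dd_M$ are the sequential colimits of compact objects, and they are closed under tensor products and countable colimits. So they include the objects $V_i$ of the Iwanari tower of $C^*(X)$. By Lemma \ref{tame}, the $V_i$ with $i<n$ are tame under either set of hypotheses in Theorem \ref{TA}.

\subsection{Presentation as a unipotent quotient}

Fix a tower $A_0,\dots,A_n$ with $V_0,\dots,V_{n-1}$ tame. Put
\[
\Aa^i=\Aaug(A_i),\quad P_i=\pi_0\Aa^i,\quad E_i=\pi_1\Vv^i(F),\quad d=\sum_{i<n}\dim E_i.
\]
We drop the index when it equals $n$.

\begin{Theorem}\label{structure}
There are a unipotent algebraic group $U$ acting on $\Af^d$, a $U$-stable closed subscheme $Y\subset\Af^d$, and a map $q:Y\to P$ which induces a bijection $Y(R)/U(R)\to P(R)$ for every $F$-algebra $R$. Moreover, $P$ is an fpqc sheaf.
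\end{Theorem}

The proof occupies paragraphs \ref{atlas}--\ref{descent}. We build $Y$ one stage at a time, and then integrate the vector fields tangent to the fibers of $q$.

\subsubsection{The atlas}\label{atlas}
Call a map $\mathcal X\to\mathcal Y$ of presheaves of homotopy types \emph{liftable} if, for every surjection of algebras $R\to R'$, the map
\[
\mathcal X(R)\to\mathcal X(R')\times_{\mathcal Y(R')}\mathcal Y(R)
\]
is surjective on $\pi_0$. Liftable maps are stable under composition and base change.

Representatives for a basis of $E_i$ give maps $E_i\otimes M\to\Omega\Vv^i(M)$, natural in the vector space $M$. The resulting map $\VV E_i\to\Omega\Vv^i$ is liftable. To see this, split $R=R'\oplus I$ as a vector space. The map to be tested is then the product of the identity of $E_i\otimes R'$ with $E_i\otimes I\to\Omega\Vv^i(I)$. The latter is a retract of $E_i\otimes R\to\Omega\Vv^i(R)$, so it is bijective on $\pi_0$ by (T1).

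We construct liftable maps $Y_i\to\Aa^i$ from affine schemes, starting with $Y_0=\Spec F$. By (T0), the vanishing locus of $Y_i\to\pi_0\Vv^i$ is a closed subscheme $Y_i'$. By Yoneda's lemma $Y_i'\to\Vv^i$ is nullhomotopic, and a nullhomotopy gives
\[
Y_i\times_{\Aa^i}\Aa^{i+1}\simeq Y_i'\times_{\Vv^i}\ast\simeq Y_i'\times\Omega\Vv^i.
\]
Set $Y_{i+1}=Y_i'\times\VV E_i$. The composite $Y_{i+1}\to Y_i'\times\Omega\Vv^i\to\Aa^{i+1}$ is liftable, being a composite of base changes of liftable maps. By construction $Y$ is closed in $\Af^d=\prod_{i<n}\VV E_i$.

Let $q_i:Y_i\to P_i$ be the induced map. Liftability implies:
\begin{itemize}
\item[(L)] for $R\to R'$ surjective, $Y_i(R)\to Y_i(R')\times_{P_i(R')}P_i(R)$ is surjective.
\end{itemize}
Taking $R'=0$ shows that $Y_i(R)\to P_i(R)$ is surjective. The long exact sequence of homotopy groups gives:
\begin{itemize}
\item[(E)] $E_i\otimes R$ acts on $P_{i+1}(R)$, its orbits are the nonempty fibers over $P_i(R)$, and $q_{i+1}$ is equivariant for translations. The subscheme $Y_i'$ is the preimage under $q_i$ of the image of $P_{i+1}$.
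\end{itemize}

\subsubsection{Vertical vectors}\label{vertical}
Let $\Oo=\Oo(Y)$, $y\in Y(R)$, and let $M$ be an $R$-module. A derivation $v\in\Der(\Oo,M)$ defines a point $y+v\in Y(R\oplus M)$. We call $v$ \emph{vertical} if $q(y+v)=q(y)$. By \ref{tangent}(i) and (iii), the vertical vectors form a submodule $\Ver_y(M)$, namely the kernel of $\Der(\Oo,M)\to\pi_0T_y(M)$. By \ref{tangent}(ii), it depends only on $M$ as an $\Oo$-module. By (L), the functor $\Ver_y$ preserves surjections.

Let $\Ff\subset\Der(\Oo,\Oo)$ be the module of vertical vector fields. Then
\begin{equation}\label{span}
\Ver_y(M)\text{ is spanned by the vectors } \xi(y)\,m,\qquad \xi\in\Ff,\ m\in M.
\end{equation}
Indeed, write $M$ as a quotient of a free $\Oo$-module and lift a given vertical vector. Since $\Oo$ is finitely generated, the lift has finitely many nonzero components, and each of them is vertical.

\subsubsection{Paths}\label{paths}
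Let $y(t)\in Y(R[t])$. We claim that $q(y(t))=q(y(0))$ in $P(R[t])$ if and only if the derivative $\dot y(t)$ is vertical.

Since $y(t+\ep)=y(t)+\ep\dot y(t)$, the derivative is vertical exactly when $q(y(t))$ has the same image under the two maps
\[
R[t]\to R[t][\ep],\qquad t\mapsto t+\ep,\quad t\mapsto t.
\]
This is clearly so if $q(y(t))$ is constant. Conversely, in characteristic $0$ the fiber product of these two maps is $R$, and their images together span $R[t][\ep]$. So \ref{glue} shows that $q(y(t))$ comes from $P(R)$.

\subsubsection{Triangular generators}\label{triangular}
The coordinates on $Y_i$ come in blocks, one for each $E_j$ with $j<i$. Call a derivation \emph{triangular} if it sends each coordinate to a polynomial in the coordinates of the earlier blocks. We show by induction that the module $\Ff_i$ of vertical fields on $Y_i$ is generated by triangular fields.

Let $R=\Oo(Y_i')$ and let $z\in Y_i'(R)$ be the universal point. By (E), translation identifies the vertical vectors at $(z,0)$ with those at $(z,e)$, for any $e$. Since $\Oo(Y_{i+1})$ is a free $R$-module, it follows that $\Ff_{i+1}$ is generated by the translation-invariant fields given by $\Ver_{(z,0)}(R)$.

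Let $\xi\in\Ff_i$ be triangular. As $q_i(z+\ep\xi)=q_i(z)$, property (E) shows that $z+\ep\xi$ lies in $Y_i'$ and that
\[
q_{i+1}(z+\ep\xi,\ e_0+\ep e_1)=q_{i+1}(z,0)
\]
for some $e_0,e_1\in E_i\otimes R$. Reducing modulo $\ep$, we see that $e_0$ fixes $q_{i+1}(z,0)$, so we may take $e_0=0$. Thus $\xi$ lifts to the triangular vertical field $\tilde\xi=(\xi,e_1)$.

Any element of $\Ver_{(z,0)}(R)$ projects to a vertical vector on $Y_i$. By \eqref{span} and induction, it therefore differs from an $R$-linear combination of fields $\tilde\xi$ by a vertical vector $(0,e)$ with $e\in E_i\otimes R$. Such a vector is also triangular. This completes the induction. It also shows that every vertical vector on $Y_i$ at a point of $Y'_i$ lifts to a vertical vector on $Y_{i+1}$.

\subsubsection{The group}\label{group}
Choose finitely many triangular generators of $\Ff$ and lift them to triangular derivations of $\Oo(\Af^d)$. Give the blocks increasing positive weights, so that these lifts strictly lower the weighted degree. The derivations which strictly lower the weighted degree form a finite dimensional nilpotent Lie algebra $\fn$. They are triangular, and $\exp\fn$ is a unipotent group acting on $\Af^d$. Let $\fu\subset\fn$ be the subspace of those which preserve the ideal of $Y$ and induce vertical fields on $Y$. By \eqref{span},
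\begin{equation}\label{image}
\Ver_y(M)\text{ is the image of }\fu\otimes M\to M^d,\quad \xi\otimes m\mapsto\xi(y)\,m.
\end{equation}

For $\xi\in\fu\otimes R$ and $y\in Y(R)$, the path $\exp(t\xi)y$ has vertical derivative. So $q(\exp(\xi)y)=q(y)$ by \ref{paths}. It follows that $\fu$ is stable under conjugation by $\exp(c\xi)$ for $\xi\in\fu$ and $c\in F$. Taking the linear term in $c$ shows that $\fu$ is a Lie subalgebra. Put $U=\exp\fu$; then $q$ is $U$-invariant.

Conversely, suppose $y_0,y_1\in Y(R)$ have the same image in $P(R)$. Apply (L) to the evaluation map $R[t]\to R\times R$ at $0$ and $1$. We obtain a path $y(t)$ from $y_0$ to $y_1$ along which $q$ is constant. By \ref{paths} and \eqref{image}, $\dot y(t)=\xi(t)(y(t))$ for some $\xi(t)\in\fu\otimes R[t]$. Successive integration along a central series of $U$ gives $u(t)\in U(R[t])$ with $u(0)=1$ and $\dot uu^{-1}=\xi(t)$. The paths $y(t)$ and $u(t)y_0$ satisfy the same differential equation and initial condition, so they have the same Taylor coefficients. Hence $y_1=u(1)y_0$, and $P(R)=Y(R)/U(R)$.

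\subsubsection{Stabilizers}\label{stab}
For $\xi\in\fn\otimes R$ and $y\in\Af^d(R)$, we have
\begin{equation}\label{fixed}
\exp(\xi)y=y\quad\Longleftrightarrow\quad\xi(y)=0.
\end{equation}
Indeed, if $\exp(\xi)$ fixes $y$, then the polynomial $\exp(t\xi)y-y$ vanishes at all integers $t$, hence identically. The converse is clear.

Let $\Nn=\Oo^d/\Ff$, and define $\Nn_i$ on $Y_i$ in the same way. By \eqref{span}, $\Nn\otimes_\Oo M=M^d/\Ver_y(M)$. We claim that for $y\in Y_{i+1}(R)$, the fiber of $P_{i+1}(R)\to P_i(R)$ through $q_{i+1}(y)$ is identified by (E) with
\begin{equation}\label{fiber}
Q_y(R)=\text{the image of }E_i\otimes R\to y^*\Nn_{i+1}.
\end{equation}
We may assume $i+1=n$. We must show that $e\in E_i\otimes R$ fixes $q(y)$ exactly when the vector $(0,e)$ is vertical at $y$. If it is vertical, apply \ref{paths} to the path $y+te$. Conversely, suppose $y+e=\exp(\xi)y$ with $\xi\in\fu\otimes R$. Constant fields along the last block are central in $\fn$, so $\exp(\xi-e)$ fixes $y$. Then $(0,e)=\xi(y)$ by \eqref{fixed}.

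\subsubsection{Descent}\label{descent}
We prove by induction that $P_i$ is a sheaf. It preserves finite products, so it suffices to consider a faithfully flat map $R\to R'$. Note that $Q_y$ commutes with flat base change.

Two elements of $P_{i+1}(R)$ which agree over $R'$ have the same image in $P_i(R)$. So they lie in a single fiber $Q_y(R)$, which injects into $Q_y(R)\otimes_RR'$.

Now suppose $a\in P_{i+1}(R')$ has equal pullbacks to $R'\otimes_RR'$. Its image in $P_i(R')$ descends to $q_i(z)$ for some $z\in Y_i(R)$. The point $z$ lies in the closed subscheme $Y_i'$, because it does so over $R'$. With $y=(z,0)$, we may regard $a$ as an element of $Q_y(R)\otimes_RR'$ with equal pullbacks. It descends by faithfully flat descent for modules. This proves Theorem \ref{structure}.\qed

\subsection{Exact criterion}

\begin{Theorem}\label{criterion}
In the situation of Theorem \ref{structure}, the following are equivalent.
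\begin{enumerate}
\item $P$ is an algebraic space.
\item $P(R)\to P(R')$ is injective for every inclusion $R\subset R'$ of finite dimensional local $F$-algebras.
\item The cokernel $\Nn$ of $\Lie U\otimes\Oo_Y\to\Oo_Y^d$ is locally free.
\end{enumerate}
When they hold, $P$ is of finite type and $\dim P\le d$. If they hold for each of $P_1,\dots,P_n$, then each $P_{i+1}$ is a vector bundle over a closed subscheme of $P_i$, and hence is affine.
\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(2). This holds for any algebraic space. The equalizer of two $R$-points is a monomorphism locally of finite type to the Artinian scheme $\Spec R$, hence a closed subscheme. If $\Spec R'$ factors through it, its ideal is zero.

(2)$\Rightarrow$(3). Let $R$ be the quotient of $\Oo$ by a power of a maximal ideal, and let $y\in Y(R)$ be the corresponding point. Let $M\subset M'$ be finite $R$-modules, and suppose $v\in M^d$ lies in $\Ver_y(M')$. Then $v$ is a derivation of $\Oo$ with values in $M$. By (2) for $R\oplus M\subset R\oplus M'$, it lies in $\Ver_y(M)$. Thus $\Nn\otimes M\to\Nn\otimes M'$ is injective, and $\Nn\otimes R$ is flat over $R$. By the local criterion for flatness, $\Nn$ is locally free.

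(3)$\Rightarrow$(1). By \eqref{fixed}, the exponential identifies the stabilizer group scheme over $Y$ with the scheme-theoretic kernel of $\fu\otimes\Oo_Y\to\Oo_Y^d$. By (3) this is a vector bundle. So the stack $[Y/U]$ has flat, finitely presented inertia. Such a stack is a gerbe over an algebraic space, namely the fppf sheafification of its presheaf of isomorphism classes \cite[Tags 06QJ, 06QD]{Stacks}. By Theorem \ref{structure}, this sheaf is $P$. The map $Y\to P$ is then faithfully flat and locally of finite presentation, which gives the finiteness and the dimension bound.

For the last assertion, suppose $P_i$ is affine. By (T0), the image of $P_{i+1}\to P_i$ is a closed subscheme $L$. Lift the inclusion of $L$ to a point $z\in Y_i'(L)$, and put $y=(z,0)$. By the last sentence of \ref{triangular}, the sequence
\[
E_i\otimes\Oo_L\to y^*\Nn_{i+1}\to z^*\Nn_i\to0
\]
is exact. The last two terms are locally free. So the image $\mathcal Q$ of the first map is locally free, and its formation commutes with every base change. By \eqref{fiber}, $P_{i+1}$ is the total space of $\mathcal Q$.
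\end{proof}

Together with \ref{motivictame}, this proves Theorem \ref{TA}. Under the hypotheses of the coarse criterion the actions in (E) are free, so $q$ is bijective and $\Ff=0$.

\subsection{Cohomological dimension one}

\subsubsection{Setup}\label{cd1}
Let $\Tt$ be the category of finite dimensional representations of an affine group scheme $G$ over $F$, and assume that $\Ext^2$ vanishes in $\Tt$. Let $\Dd=\Dd(\Ind\Tt)$, and let $\omega:\Dd\to\Dd(F)$ be the forgetful functor. By Baer's criterion, $\Ext^2$ also vanishes in $\Ind\Tt$. So every object of $\Dd$ is the sum of its shifted cohomology objects, and $\Dd\simeq\Ind\Dd^b(\Tt)$. In particular
\begin{equation}\label{homotopy}
\pi_j\Vv(R)=\prod_k\Ext^{k-j}\big(H^kV,R(0)\big).
\end{equation}
Thus $\Vv(R)$ is connected if $V$ lies in degrees $\ge2$, and simply connected if $V$ lies in degrees $\ge3$.

An algebra $C$ is \emph{connected} if $H^jC=0$ for $j<0$ and $H^0C=F(0)$. A map of connected algebras is a \emph{1-equivalence} if it is bijective on $H^1$ and injective on $H^2$. Equivalently, its fiber lies in degrees $\ge3$. Such properties may be checked after applying $\omega$, and hence on cdga models. There $A\langle V\rangle$ is modeled by $A\otimes\Sym(H^*V[1])$, where the differential sends the new generators to cocycles representing their images in $H^*A$ \cite[\S4.1.4]{DC}.

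\subsubsection{The 1-minimal tower}\label{minimal}
Let $C$ be connected, with $H^1C$ finite dimensional. Its \emph{1-minimal tower} \cite[\S4.3.1]{DC} is given by
\[
\fM_0=\one,\qquad \fM_{i+1}=\fM_i\langle W_i[-2]\rangle,\qquad W_i=H^2\Fib(\fM_i\to C).
\]
Let $\fM_\infty$ be its colimit. There are natural maps $\fM_n\to\fS_nC$.

We use the following facts, due to Sullivan \cite{Sullivan}; see \cite[\S5]{Morgan} and \cite[\S4.3.3]{DC}. The $W_i$ are finite dimensional, $H^1\fM_i=H^1C$ for $i\ge1$, and $\fM_\infty\to C$ is a 1-equivalence. Given an augmentation of $C$, let $\pi=\Spec H^0(\one\otimes_C\one)$. Then $\omega\fM_i$ is the Chevalley--Eilenberg algebra of $\Lie\pi^{[i]}$, the group attached to $\fM_i$ is $\pi^{[i]}$, and $\fg_i:=W_{i-1}^\vee$ is the kernel of $\Lie\pi^{[i]}\to\Lie\pi^{[i-1]}$. In particular, $\fg_i$ is a quotient of $\fg_1^{\otimes i}$, and $\fg_1=(H^1C)^\vee$.

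\begin{Lemma}\label{highcells}
(1) In any $\Dd$, suppose $A'$ is the colimit of a sequence of Hirsch extensions of $A$ by objects for which all the spaces $\Vv(R)$ are simply connected. Then $\Aug(A')\to\Aug(A)$ is an isomorphism.

(2) In the situation of \ref{cd1}, this applies to every 1-equivalence $A\to A'$.
\end{Lemma}

\begin{proof}
(1) Each map in the resulting tower of augmentation spaces has nonempty connected fibers, so it is bijective on $\pi_0$ and surjective on $\pi_1$. The Milnor sequence gives the claim.

(2) Put $A_0=A$, $V_k=\Fib(A_k\to A')$ and $A_{k+1}=A_k\langle V_k\rangle$. The map $A_k\to A_{k+1}$ factors in $\Dd$ through the cofiber $A'$ of $V_k\to A_k$, compatibly with the maps to $A'$. So the colimit of the $A_k$ is $A'$.

It remains to show that each $V_k$ lies in degrees $\ge3$. Suppose this holds for $k$, and choose a model of $A_k$ which is $F$ in degrees $\le0$. Passing to $A_{k+1}$ changes nothing in degrees $\le1$ and adds $H^3V_k$ in degree $2$. So $H^1$ is unchanged, and $H^2A_{k+1}$ is an extension of $\ker(H^3V_k\to H^3A_k)$ by $H^2A_k$. By the long exact sequence of $V_k\to A_k\to A'$, it maps isomorphically to $H^2A'$. Hence $A_{k+1}\to A'$ is again a 1-equivalence.
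\end{proof}

By \eqref{homotopy}, $\fM_\infty$ admits an augmentation. By the lemma, so does $C$. So the description of the $\fg_i$ in \ref{minimal} always applies.

\begin{Lemma}\label{compare}
For each $n\ge1$, the algebra $\fS_nC$ is connected and $\fM_n\to\fS_nC$ is a 1-equivalence.
\end{Lemma}

\begin{proof}
We construct a model $M_n\subset S_n$ for this map, with both cdga's equal to $F$ in degrees $\le0$, such that
\begin{itemize}
\item[($*$)] if $s\in S_n$ has degree $1$ and $ds\in M_n$, then $s\in M_n$.
\end{itemize}
This says that $H^1(S_n/M_n)=0$, which is the required condition. For $n=1$, take the inclusion of free algebras on $H^1C\subset H^{>0}C$, with zero differential.

Suppose ($*$) holds for $n$. Then $H^1S_n=H^1C$. So $V_n$ lies in degrees $\ge2$, and
\[
H^2V_n=\ker(H^2S_n\to H^2C),\qquad W_n=H^2V_n\cap H^2M_n.
\]
Choose a vector space complement $W'$ to $W_n$ in $H^2V_n$. Form the Hirsch extensions $M_{n+1}\subset S_{n+1}$, representing $W_n$ by cocycles in $M_n$. An element of degree $1$ of $S_{n+1}$ has the form $s+w+w'$ with $s\in S_n$, $w\in W_n$ and $w'\in W'$. If its differential lies in $M_{n+1}$, then
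\[
ds+dw'\in M_{n+1}\cap S_n=M_n.
\]
The class of $dw'$ in $H^2S_n$ then lies in $W'\cap H^2M_n=0$. Thus $w'=0$, and $s\in M_n$ by ($*$).
\end{proof}

\begin{Proposition}\label{affine}
In the situation of \ref{minimal}, let $1\le n\le\infty$. Then $\Aug^n(C)\simeq\Aug(\fM_n)$. Suppose moreover that $H^0(G,\fg_i)=0$ and $H^1(G,\fg_i)$ is finite dimensional for $i\le n$. Then
\[
\Aug^n(C)\simeq\prod_{i\le n}\VV H^1(G,\fg_i).
\]
\end{Proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{highcells} and \ref{compare}. By \eqref{homotopy}, the space $\Hom_\Dd(W_{i-1}[-2],R(0))$ is connected, and its loop space is the discrete group $H^1(G,\fg_i)\otimes R$. Suppose $\Aaug(\fM_{i-1})$ is discrete and represented by an affine scheme. By Yoneda's lemma its map to this presheaf is nullhomotopic, so
\[
\Aaug(\fM_i)\simeq\Aaug(\fM_{i-1})\times\VV H^1(G,\fg_i).
\]
Conclude by induction, passing to the limit if $n=\infty$.
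\end{proof}

\section{Examples and counterexamples}

\subsection{Filtered $\phi$ modules}\label{sFphi}

\subsubsection{}\label{MFcd}
Let $\MF$ be the neutral $\Qp$-Tannakian category of admissible filtered $\phi$ modules over $K_\fp$. Admissibility is equivalent to weak admissibility \cite{CF}, so it is stable under extensions. Hence for $D\in\MF$, the groups $\Hom(\one,D)$ and $\Ext^1(\one,D)$ are the kernel and cokernel of
\[
D\to D\oplus D_{K_\fp}/F^0,\qquad v\mapsto(v-\phi v,\ v).
\]
In particular $\Ext^1(\one,-)$ is right exact. Every Yoneda class in $\Ext^2(\one,D)$ is the boundary of a class in some $\Ext^1(\one,D'')$. So $\Ext^2$ vanishes, and \ref{cd1} applies.

\subsubsection{}
Let $X\to Z_\fp$ be smoothly open with geometrically connected fibers. The algebra $C^*_\Fphi(X)$ of \cite[\S3.1]{DC} is connected, and its $H^1$ has Frobenius weights $1$ and $2$. So each $\fg_i$ has negative weights, and $\Hom(\one,\fg_i)=0$. By \ref{MFcd},
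\[
\dim_\Qp\Ext^1(\one,\fg_i)=\dim_\Qp\fg_i^{\mathrm{dR}}/F^0.
\]
Proposition \ref{affine} now gives the first assertion of Theorem \ref{TB}.

\subsection{Artin--Tate motives}\label{sAT}

\subsubsection{}\label{ATcat}
Let $Z$ be an open integer scheme. We call a motive \emph{Artin--Tate} if it lies in the thick subcategory generated by the objects $C^*(Z')(m)$, for $Z'\to Z$ finite \'etale and $m\in\ZZ$. By Borel's theorem \cite{Borel}, the groups $H^j(Z',\QQ(m))$ are finite dimensional. They vanish unless $j=m=0$, or $j=1$ and $m>0$. In the latter case they equal $K_{2m-1}(Z')_\QQ$.

By Levine's construction \cite{Levine}, which was extended to Artin--Tate motives in \cite{Wildeshaus, Scholbach}, this vanishing gives a bounded t-structure. Its heart $\Tt$ is the extension closure of the twists of lisse Artin motives. It is Tannakian, neutralized by Betti realization, and has vanishing $\Ext^2$.

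The inclusion of $\Tt$ extends to an exact symmetric monoidal functor on $\Dd^b(\Tt)$. This functor is fully faithful: it is bijective on $\Hom$ and $\Ext^1$ between objects of $\Tt$, and the other groups vanish on both sides. So $\Ind\Dd^b(\Tt)$ is a full subcategory of $\Dd_M$, closed under colimits and tensor products. Iwanari towers and augmentation spaces of Artin--Tate algebras may be computed in it.

\subsubsection{}
For $X$ as in Theorem \ref{TC}, the algebra $C^*(X)$ is connected. Its $H^1$ is Artin--Tate with weights among $1$ and $2$, so it is pure of weight $2$. Hence $\fg_i=N_i(i)$ for an Artin motive $N_i$. Proposition \ref{affine} applies and gives the first assertion of Theorem \ref{TC}. If the motive of $X$ is mixed Tate, the formula reads
\[
\dim\Aug^n(X)=\sum_{i=1}^n\dim\fg_i\cdot\dim K_{2i-1}(Z)_\QQ.
\]

\begin{Remark}\label{remaining}
It is expected that all lisse motives over $Z$ form the derived category of a Tannakian category with weights, with finite dimensional $\Ext^1$ and vanishing $\Ext^2$. If so, the same proof applies to every $X$ with geometrically connected fibers. Some such input is unavoidable. For $X$ projective of relative dimension $r$ with a section, $\fS_1C^*(X)$ is free on the reduced cohomological motive \cite[Remark 2.1.5]{DC}. So $\Aug^1(X)(R)$ is the degree zero part of $\mathrm{CH}^r(X)\otimes R$. This functor is a scheme of finite type only if $\mathrm{CH}^r(X)_\QQ$, and hence its quotient $\mathrm{CH}_0(X_K)_\QQ$, is finite dimensional.
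\end{Remark}

\subsection{Tate fibrations over abelian schemes}\label{sFib}

The proof of Theorem \ref{TD} occupies paragraphs \ref{fib1}--\ref{fib3}.

\subsubsection{}\label{fib1}
Let $B\in\CAlg\DM(J,\QQ)$ be the direct image of the unit from $X$. It is dual to the relative motive, so it is mixed Tate and restricts to $C^*(X_0)$ on the zero section.

Since $J$ is regular and connected, $H^*(J,\QQ(m))$ vanishes for $m<0$ and equals $\QQ$ for $m=0$. So the localizing subcategory generated by the Tate objects has a weight filtration \cite[\S1]{Levine}. Its piece $\gr_w$ is the tensor product of $\QQ(-w)$ with a complex of vector spaces. The functor $\gr$ is symmetric monoidal and commutes with colimits and with restriction to the zero section. It is conservative on objects whose weights are bounded below. The complex fibers of $X_0$ are smooth and connected, so $\gr_wB=0$ for $w<0$, $\gr_0B=\QQ(0)$, and $\gr_wB$ lies in degrees $\ge1$ for $w>0$.

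We construct a tower $B_0=\one$, $B_w=B_{w-1}\langle V_w\rangle$ over $B$, such that $B_w\to B$ is an equivalence on $\gr_{\le w}$. Take $V_w$ to be the lowest step $\gr_w$ in the weight filtration of $\Fib(B_{w-1}\to B)$. Then $\gr_wB_w$ is the cofiber of $V_w\to\gr_wB_{w-1}$, which is $\gr_wB$. By induction, $\gr_wB_{w-1}$ is spanned by products of at least two generators of positive degree, so it lies in degrees $\ge2$. Hence $V_w$ is a finite sum of objects $\QQ(-w)[-k]$ with $k\ge2$. The colimit of the tower is $B$.

Direct image to $Z$ preserves colimits and satisfies the projection formula for Tate objects. So $C^*(X)$ is obtained from $C^*(J)$ by successive Hirsch extensions by the same $V_w$. Restriction to the zero section shows that $C^*(X_0)$ is obtained from $\one$ in the same way.

\subsubsection{}\label{fib2}
We have $C^*(J)\simeq\Sym(H^1[-1])$ and $\Aug(J)\simeq\VV J(Z)_\QQ$; see \cite{AHP, Iwanari} and \cite[\S3.2.1]{DC}. A polarization identifies the dual of $H^1$ with $H^1(1)$. So $\pi_j\Aaug(J)(\QQ)$ is a summand of $H^{2-j}(J,\QQ(1))/H^{2-j}(Z,\QQ(1))$, which vanishes for $j\ge1$. Thus $\Aaug(J)$ is discrete, equal to $\Spec R_0$ for a polynomial ring $R_0$.

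The universal augmentation $C^*(J)\to R_0\otimes\one$ induces an equivalence on $\Aaug$. Pushing out along it, we get algebras
\[
B'_0=R_0\otimes\one,\qquad B'_w=B'_{w-1}\langle V_w\rangle
\]
in Ind-Tate motives over $Z$, whose colimit $B'$ satisfies $\Aaug(B')\simeq\Aaug(X)$.

\subsubsection{}\label{fib3}
Write $V_w=V'_w\oplus V''_w$, where $V_w'=\QQ(-w)[-2]^{\oplus m_w}$ and $V''_w$ lies in degrees $\ge3$. We show that the $V'_w$ may be attached first. More precisely, we construct $M_0=B_0'$ and $M_w=M_{w-1}\langle V'_w\rangle$ such that $B'_w$ is obtained from $M_w$ by Hirsch extensions by $V_1'',\dots,V_w''$.

Suppose this is done for $w-1$. The cofiber of $M_{w-1}\to B'_{w-1}$ is then built by extensions and filtered colimits from objects $\QQ(-w')[-k]$ with $k\ge3$, or with $k=2$ and $w'<w$. For these, $H^{2-k}(Z,\QQ(w-w'))=0$. Since $V'_w$ is compact, its map to $B'_{w-1}$ lifts to $M_{w-1}$, which completes the step.

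By \ref{ATcat} and Lemma \ref{highcells}(1), $\Aug(B')$ equals $\Aug$ of the colimit of the $M_w$. The argument of Proposition \ref{affine} then gives
\[
\Aug(X)\simeq\Spec R_0\times\prod_{w\ge1}\big(\VV K_{2w-1}(Z)_\QQ\big)^{m_w}.
\]
The same argument with $\QQ$ in place of $R_0$ identifies the second factor with $\Aug(X_0)$.\qed

\subsection{A surface with nonrepresentable augmentations}

\begin{Proposition}\label{nonrep}
Let $Z=\Spec\ZZ[\frac12,t^{\pm1}]$, and let $X$ be the blow-up of $\Gm\times\Af^1$ along the section $(1,0)$. Then $X\to Z$ is smoothly open and satisfies (a) and (c) at every level. However, $\Aug^n(X)$ is not an algebraic space for any $2\le n\le\infty$.
\end{Proposition}

\begin{proof}
The corresponding blow-up of $\PP^1\times\PP^1$ is a good compactification. The blow-up formula gives
\[
C=C^*(X)=\QQ(0)\oplus H\oplus I,\qquad H=\QQ(-1)[-1],\quad I=\QQ(-1)[-2].
\]
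Here $H$ is the class of the coordinate on $\Gm$, and $I$ is the class of the exceptional divisor. All of this is defined over $\ZZ$.

Over $\ZZ$, the models in Lemma \ref{compare} are finite dimensional in each degree. So by \ref{cd1} and \ref{ATcat}, each $V_i$ is a sum over $k\ge2$ of mixed Tate motives placed in degree $k$. The motivic cohomology of $Z$ is finite dimensional in each bidegree and vanishes in degrees $>2$. This gives (a) and (c).

The product $H\otimes I\to C$ is null, since it comes from $H^3(X_\ZZ,\QQ(2))=0$. Using the canonical section $C\to\fS_1C$ in $\Dd_M$, map $H$ and $I$ to each $\fS_nC$. Their product in $\fS_1C$ lifts to $V_1$. It is therefore null in $A=\fS_nC$ for $n\ge2$. For $n=\infty$ we take $A=C$.

The strict transform of $\Gm\times0$ meets the exceptional $\PP^1$ in a section $b$. Let $\QQ[\ep]=\QQ\oplus\QQ$ and $\QQ[\eta]=\QQ\oplus\QQ[-1]$ be the trivial square-zero extensions. We define two deformations of the augmentation given by $b$. Since $C^*(\Gm)=\Sym H$, each unit $u$ on $Z$ gives an algebra map $C^*(\Gm)\to\QQ[\ep]\otimes\one$ which is $\ep u$ on $H$. Taking $u=2$, we get
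\[
\alpha:C\to C^*(\Gm)\to\QQ[\ep]\otimes\one.
\]
Taking $u=t$ and using the standard affine cover of $\PP^1$, we get
\[
\beta:C\to C^*(\PP^1)=\one\times_{C^*(\Gm)}\one\to(\QQ\times_{\QQ[\ep]}\QQ)\otimes\one=\QQ[\eta]\otimes\one,
\]
which is $\pm\eta t$ on $I$. Restrict $\alpha$ and $\beta$ to $A$.

Suppose $\Aug(A)$ is an algebraic space, and put $R=\QQ[\ep]$. The exact sequence $0\to\QQ\to R\to\QQ\to0$ gives a fiber sequence
\[
T_\alpha(\QQ)\to T_\alpha(R)\to T_\alpha(\QQ).
\]
Algebraic spaces satisfy condition (2) of Theorem \ref{criterion}. So by \ref{tangent}(iii), the first map is injective on $\pi_0$. Hence the second is surjective on $\pi_1$.

Now $\Omega T_\alpha(M)$ is the space of lifts of $\alpha$ to $R\oplus M[-1]$. The pair $(\alpha,\beta)$ is such a lift for $M=\QQ$. It therefore extends to an algebra map
\[
f:A\to\QQ[\ep]\otimes\QQ[\eta]\otimes\one.
\]
The constant terms of $f|_H$ and $f|_I$ vanish, because $b$ is defined over $\ZZ$. The $\eta$-term of $f|_H$ and the $\ep$-term of $f|_I$ lie in $H^0(Z,\QQ(1))$ and $H^2(Z,\QQ(1))$, which are zero. So the coefficient of $\ep\eta$ in $f|_H\cdot f|_I$ is the symbol $\pm\{2,t\}\in H^2(Z,\QQ(2))$. Its residue along $t=0$ is $2^{\pm1}$, so it is nonzero. This contradicts the vanishing of $H\otimes I\to A$.
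\end{proof}

\section{Comparison with Chabauty--Kim theory}

\subsection{Augmentations are $\pi_1$-torsors}

\subsubsection{}
We return to the situation of \ref{cd1} and \ref{minimal}, and fix an augmentation $x$ of $C$. For a connected algebra $A$ over $C$, put $\pi(A)=\Spec H^0(\one\otimes_A\one)$. A map $y:A\to R\otimes\one$ has a path torsor
\[
\Spec H^0\big(\one\otimes_{x,A,y}(R\otimes\one)\big).
\]
This defines a map $\Aug(A)\to\HH^1(G,\pi(A))$ to the presheaf of isomorphism classes of $G$-equivariant torsors, naturally in $A$ \cite[\S4.2]{DC}. Taking $A=\fS_nC$ and pushing out along $\pi(\fS_nC)\to\pi(\fM_n)=\pi^{[n]}$, we obtain the comparison map
\[
\kappa:\Aug^n(C)\to\HH^1(G,\pi^{[n]})
\]
of \cite[\S4.3.4]{DC}.

\begin{Theorem}\label{torsors}
Suppose $\Ext^2$ vanishes on representations of $G$, and let $C$ be a connected augmented algebra with $H^1C$ finite dimensional. Then $\kappa$ is an isomorphism for every $1\le n\le\infty$.
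\end{Theorem}

\begin{proof}
By naturality and Proposition \ref{affine}, it is enough to treat the path torsor map for $A=\fM_n$. Write $\Pi=\pi^{[n]}$. Since $\omega A$ is freely generated in degree $1$, the algebra $\one\otimes_A\one$ is concentrated in degree $0$ and equals $\Oo(\Pi)$.

Let $B$ be any commutative algebra in the abelian category $\Ind\Tt$. The space $\Hom(\omega A,\omega B)$ of nonequivariant algebra maps is connected, by Lemma \ref{highcells}(1) applied in $\Dd(F)$. So for every $A\to B$, the algebra $\one\otimes_AB$ is concentrated in degree $0$, and its spectrum is an equivariant $\Pi$-torsor over $\Spec B$. This gives a natural map
\[
\kappa_B:\Hom_\Cc(A,B)\to\mathrm{Tors}_G(\Pi,B)
\]
to the groupoid of such torsors. We show that it is an equivalence.

First suppose that $B$ is coinduced from an ordinary $F$-algebra $B_0$. Then the source is $\Hom(\omega A,B_0)$, and the target is the groupoid of ordinary $\Pi$-torsors over $B_0$. The source is connected as above. The target is connected because $\Pi$ is the limit of a sequence of central extensions by vector groups, and $\Spec B_0$ is affine. On loop spaces, $\kappa_B$ is the identification
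\[
\Omega_x\Hom(\omega A,B_0)=\Hom(F\otimes_{\omega A}F,B_0)=\Pi(B_0).
\]
So $\kappa_B$ is an equivalence in this case.

In general, $B$ is the totalization in $\Cc$ of the cosimplicial algebra $B\otimes\Oo(G)^{\otimes(\bullet+1)}$, whose terms are coinduced. The source of $\kappa_B$ preserves this limit by definition, and the target does so by faithfully flat descent. Hence $\kappa_B$ is always an equivalence. Now take $B=R\otimes\one$.
\end{proof}

\subsection{Selmer varieties}\label{sSelmer}

\subsubsection{End of the proof of Theorem \ref{TB}}
By \ref{MFcd}, Theorem \ref{torsors} applies to $C^*_\Fphi(X)$, and $\kappa$ is the map $\kappa_\Fphi$.\qed

\subsubsection{End of the proof of Theorem \ref{TC}}
Let $G$ be the Tannaka group of the category $\Tt$ of \ref{ATcat}. \'Etale realization is symmetric monoidal and t-exact on Artin--Tate motives. So $\kappa_\et$ is the composite of the isomorphism $\kappa$ of Theorem \ref{torsors} with the realization map
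\[
\rho_n:\HH^1(G,\pi^{[n]})_\Qp\to\HH^1_f\big(\pi_1^\et(Z^o),\pi^{[n]}_\et\big).
\]
We show that $\rho_n$ is bijective by the argument used for the thrice punctured line in \cite{BKL, Ludtke}.

For an open integer scheme $Z'$ containing all primes above $p$, and for $i\ge1$, the regulator
\[
K_{2i-1}(Z')\otimes\Qp\to H^1_f\big(\pi_1^\et(Z'^o),\Qp(i)\big)
\]
is bijective \cite[Proposition A.1]{BKL}. Apply this to a Galois cover $Z'\to Z$ which trivializes $N_i$, tensor with $N_i$, and take invariants. We find that the regulator is bijective for $\fg_i=N_i(i)$.

On both sides of $\rho_n$, the graded pieces $\fg_i$ have no invariants, so the torsors have no automorphisms. Hence the nonempty fibers of the maps from level $n$ to level $n-1$ are torsors under the respective groups $H^1(\fg_n)\otimes R$. On the motivic side all fibers are nonempty, by Proposition \ref{affine}. So if $\rho_{n-1}$ is bijective, then so is $\rho_n$.\qed

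\subsection{Example: two plane complements}

\begin{Corollary}\label{planes}
Let $Z$ be a proper open subscheme of $\Spec\ZZ$ containing $p$. Let $X$ be the complement in $\Af^2_Z$ of $xy(x+y-1)=0$, or, if $2$ is invertible on $Z$, of $y(x^2+y^2-1)=0$. Put $r=3$ in the first case and $r=2$ in the second. Then for every $1\le n\le\infty$,
\[
\Aug^n(X)\simeq\big(\VV\Oo(Z)^*_\QQ\big)^r,\qquad\Aug^n_\Fphi(X)\simeq\Af^r_\Qp,
\]
and $\lambda^a$ is surjective.
\end{Corollary}

\begin{proof}
In both cases the boundary in $\PP^2$ has strict normal crossings, and its strata are projective lines, a split conic, or finite \'etale schemes. So the motive of $X$ is Artin--Tate. The complement of a nodal plane curve has abelian fundamental group \cite{Deligne}. Thus $\fg_1=\QQ(1)^r$ and $\fg_i=0$ for $i>1$, so $\fM_n=\fM_1$. Proposition \ref{affine} gives both formulas. It identifies $\lambda^a$ with the $r$th power of the realization map on $\Ext^1(\QQ(0),\QQ(1))$, which is
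\[
\log_p:\Oo(Z)^*\otimes\Qp\to\Qp.
\]
This map is surjective, because $\log_p\ell\ne0$ for any prime $\ell$ inverted on $Z$.
\end{proof}

\subsection{Example: a nonseparated augmentation space}

\begin{Proposition}\label{nonsep}
Let $G=\Ga\rtimes\Gm$, with $\Gm$ acting by scaling. There is a connected algebra $C$ in the derived category of representations of $G$ which satisfies (a) and (c) at every level, and for which $\Aug^n(C)$ is a nonseparated algebraic space for all large $n$.
\end{Proposition}

\begin{proof}
We use a free, nonproper affine action of the kind found by Yoshino \cite{Yoshino}; see also Winkelmann \cite{Winkelmann}. The vector fields
\[
\xi=x_1\partial_2+x_2\partial_3+x_3\partial_4-3\partial_5,\qquad\eta=\partial_4+x_1\partial_5
\]
on $\Af^5$ commute and are everywhere linearly independent. So they define a free affine action of $U=\Ga^2$, and the quotient sheaf $\Af^5/U$ is an algebraic space. For $h\ne0$, the element $\exp(6h^{-1}\xi+18h^{-2}\eta)$ sends $(h,-3,0,0,0)$ to $(h,3,0,0,0)$. For $h=0$ these two points lie in different orbits, since $x_2$ is invariant on the hyperplane $x_1=0$. So $\Af^5/U$ is not separated.

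Homogenize the action to a linear action on $\Af^6$ which preserves an extra coordinate $x_0$. Let $\Gamma=\Af^6\rtimes(U\times\Gm)$, with $\Gm$ acting by scaling. The coordinate $x_0$ defines a split surjection $\Gamma\to G$, whose kernel is the unipotent group $\pi=\{x_0=0\}\rtimes U$. Fix a splitting. Then $\HH^1(G,\pi)(R)$ is the set of sections of $\Gamma_R\to G_R$ up to conjugation by $\pi(R)$.

Since $\Gm$ is linearly reductive, every section is conjugate to one which is the standard inclusion on $\Gm$. Such sections correspond to the $R$-points of the hyperplane $x_0=1$. The centralizer of $\Gm$ in $\pi$ is $U$. Hence $\HH^1(G,\pi)(R)=\Af^5(R)/U(R)$.

Let $C$ be the Chevalley--Eilenberg algebra of $\Lie\pi$. Representations of $G$ have vanishing $\Ext^2$ and finite dimensional $\Ext^1$. So (a) and (c) hold, as in the proof of Proposition \ref{nonrep}. By Theorem \ref{torsors}, $\Aug^n(C)=\HH^1(G,\pi)$ once $n$ is at least the nilpotency class of $\pi$. This presheaf is a sheaf by Theorem \ref{structure}, so it equals $\Af^5/U$.
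\end{proof}

\end{document}
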